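\documentclass{amsart}
\usepackage[all]{xy}
\usepackage{amssymb}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{notation}[thm]{Notation}
\newtheorem{subsec}[thm]{}
\newcommand{\supsect}[2]{\medskip\begin{center}\textbf{#1.\ \ #2}\end{center}\smallskip}
\newcommand{\Gpd}{\mathsf{Gpd}}
\newcommand{\Top}{\mathsf{Top}}
\newcommand{\sSet}{\mathsf{sSet}}
\newcommand{\PT}{\mathsf{P}^{n}\Top}
\newcommand{\Gwg}[1]{\Gpd^{#1}_{\mathrm{wg}}}
\newcommand{\Gwp}[1]{\Gpd^{#1}_{\mathrm{wg}'}}
\newcommand{\Ghd}[1]{\Gpd^{#1}_{\mathrm{hd}}}
\newcommand{\Ghp}[1]{\Gpd^{#1}_{\mathrm{hd}'}}
\newcommand{\Gex}[1]{\Gpd^{#1}_{\mathrm{ex}}}
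\newcommand{\hQ}{\widehat{Q}_{(n)}}
\newcommand{\Q}[1]{Q_{(#1)}}
\newcommand{\Or}[1]{\operatorname{Or}_{(#1)}}
\newcommand{\Dec}{\operatorname{Dec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\ho}{\operatorname{ho}}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Cn}{\check{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\tZ}{\widetilde{Z}}
\newcommand{\tphi}{\widetilde{\phi}}

\title{Strict $n$-fold groupoids as models of homotopy types}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{55P15; 18N40, 18N10, 55U35}
\keywords{$n$-type, $n$-fold groupoid, weakly globular, model category}

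\begin{document}

\begin{abstract}
We prove that for every $n\geq 1$ the classifying space and the fundamental
$n$-fold groupoid are inverse equivalences between the homotopy theories of
weakly globular $n$-fold groupoids and of $n$-types. The equivalence is explicit
and preserves products, so it extends to enriched categories. We then remove weak
globularity: for $n\geq 2$ and $1\leq m\leq\infty$, the category of all $n$-fold
groupoids has a model structure which is Quillen equivalent to $m$-types. In
particular, strict double groupoids model all homotopy types.
\end{abstract}

\maketitle

\section{Introduction and summary}

Groupoids are an algebraic model of $1$-types in a strong sense: every $1$-type
comes from a groupoid, and the maps between $1$-types are recovered by inverting
the equivalences of groupoids. One would like $n$-fold groupoids, in which all
compositions and inverses are strict, to do the same for $n$-types.

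For pointed connected spaces this goes back to the $\operatorname{cat}^{n}$-groups
of \cite{L,BCD}; see \cite[Appendix E]{KX} for a model category version. Without
connectivity, the double groupoids which satisfy a filling condition model
$2$-types, by \cite{CHR}. For general $n$, Blanc and Paoli introduced the category
$\Gwg{n}$ of \emph{weakly globular $n$-fold groupoids} and a fundamental $n$-fold
groupoid functor $\hQ$. They showed that $B\hQ\cong\Id$ on the homotopy category of
$n$-types, where $B$ is the classifying space, so that $\hQ$ is faithful
\cite[Theorem A]{BP1}.

Equivalences of homotopy categories were obtained by enlarging $\Gwg{n}$. In
\cite[Theorem B]{BP1} the compositions are allowed to be weak, and in
\cite[Theorem 12.3.11]{P} the inverses are. For $\Gwg{n}$ itself, the recent
account in \cite[\S 1]{BP2} still has only the one-sided statement. An equivalence
for $n=2$ is asserted in \cite[\S 4.C]{BP1}, but that argument needs the diagonal
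nerve to be a Kan complex, which can fail (Example \ref{espan}).

We show here that no enlargement is needed, and we also determine the homotopy
theory of arbitrary $n$-fold groupoids.

\begin{subsec}\textbf{The three categories.}
Weak globularity refers to a notion of homotopically discrete object. This is
formulated in one way in \cite{BP1} and in another in \cite{P,BP2}. We treat both,
writing $\Gwg{n}$ and $\Gwp{n}$ for the resulting categories. Both lie in the
category $\Gex{n}$ of \emph{exact} $n$-fold groupoids, where one only asks that
certain Segal pullbacks be homotopy pullbacks.

In all three, the weak equivalences are the maps which $B$ takes to weak homotopy
equivalences. An \emph{equivalence of homotopy theories} is a functor which induces
an equivalence of simplicial ($\infty$-categorical) localizations, and hence also
of homotopy categories.
\end{subsec}

\begin{subsec}\textbf{Main results.}
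Let $\PT$ denote the category of $n$-types.

\begin{thma}
Let $n\geq 1$, and let $\cC$ be $\Gwg{n}$, $\Gwp{n}$, or $\Gex{n}$. There is a
functor $E\colon\cC\to\cC$, preserving finite products, with natural weak equivalences
$$
G\ \longleftarrow\ EG\ \longrightarrow\ \hQ BG~.
$$
The functors $B$ and $\hQ$ are inverse equivalences of homotopy theories between
$\cC$ and $\PT$. In particular, $\ho\Gwg{n}\simeq\ho\PT$.
\end{thma}
\noindent[See Theorem \ref{tmain}.]\smallskip

For $n\geq2$ the span cannot be replaced by a single map in either direction
(Example \ref{espan}). Since products are preserved, the $n$-track categories of
\cite{BP1,BP2} have the same homotopy theory as categories enriched in $n$-types
(Corollary \ref{ctrack}).

\begin{thmb}
Let $n\geq 2$ and $1\leq m\leq\infty$. The category $\Gpd^{n}$ of all $n$-fold
groupoids has a cofibrantly generated model structure whose weak equivalences are
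the maps inducing $m$-equivalences of classifying spaces. It is Quillen equivalent
to the model category of $m$-types of simplicial sets. For $m=n$, the inclusion of
$\Gwg{n}$ is an equivalence of homotopy theories.
\end{thmb}
\noindent[See Theorem \ref{tmodel} and Corollary \ref{cincl}.]\smallskip

The case $m=\infty$ is the analogue for $n$-fold groupoids of the theorems of
Thomason for categories \cite{T} and of Fiore and Paoli for $n$-fold categories
\cite{FP}. There is no such analogue for $n=1$.

The functor $E$ is a relative version of the iterative description of $\hQ$ in
\cite[\S 4.B]{BP1}, although we use none of the theorems of that paper. The proof
of Theorem B follows Thomason's plan. Its use of repeated subdivision and strong
collapses \cite{St,BaM} parallels the model structures on graphs and simplicial
complexes in \cite{Ma,Mi}. Its basic cells are $n$-fold versions of the rectangle
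construction for a relation in \cite{BS,BFS}.
\end{subsec}

\begin{subsec}\textbf{Organization of the paper.}
Section \ref{cex} introduces exactness and recalls weak globularity. In Section
\ref{crel} we construct the relative fundamental $n$-fold groupoid and prove
Theorem A. Section \ref{cmod} contains the proof of Theorem B. Section \ref{capp}
gives applications and an example.
\end{subsec}

\section{Exact $n$-fold groupoids}\label{cex}

We first isolate the property of weakly globular $n$-fold groupoids on which our
construction depends.

\supsect{\ref{cex}.A}{Simplicial constructions}

\begin{notation}\label{nbasic}
Spaces are compactly generated. An \emph{$m$-type} has $\pi_i=0$ for $i>m$. An
\emph{$m$-equivalence} induces bijections on $\pi_i$ for $i\leq m$, at all base
points.

We identify groupoids with their nerves. Thus an $n$-fold groupoid $G$ is an
$n$-fold simplicial set which is a groupoid in each direction, and $\Gpd^0$ is the
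category of sets. The elements of $G$ are its \emph{cells}. A single subscript, as
in $G_k$, refers to the first direction, and $\Pi_0G$ is obtained by applying
$\pi_0$ in the last direction.

We write $d$ for the total diagonal of a multi-simplicial set, $\cS$ for the
singular set, and
$$
BG:=|dG|~,\qquad \beta G:=\cS BG~.
$$
The functor $\cS|-|$ preserves finite limits, and hence so does $\beta$.

The \emph{\v{C}ech nerve} $\Cn(f)$ of $f\colon A\to Z$ is the groupoid with
$\Cn(f)_k=A\times_Z\dots\times_ZA$ ($k+1$ factors). It is called $A^f$ in \cite{BP1}.

For a simplicial set $U$ put $(\Dec U)_l:=U([0]*[l])$, where $*$ is the ordinal
sum. Restriction to $[0]$ is a weak equivalence $\Dec U\to U_0$. Restriction to
$[l]$ is a map $\Dec U\to U$, which is a surjective fibration if $U$ is a Kan
complex.
\end{notation}

We use two standard facts about a map $X\to Y$ of simplicial objects in $\sSet$.
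\begin{itemize}
\item[(F1)] If each $X_l\to Y_l$ is a weak equivalence, so is $dX\to dY$
\cite[IV, Proposition 1.7]{GJ}.
\item[(F2)] Suppose that for every $[0]\to[l]$ the induced square exhibits $X_l$
as the homotopy pullback of $Y_l\to Y_0\leftarrow X_0$. Then $X_0$ is the homotopy
pullback of $Y_0\to dY\leftarrow dX$ \cite[Proposition 1.6]{Se}.
\end{itemize}

\begin{defn}\label{dexact}
A groupoid $Y$ in $\sSet$ is \emph{exact} if the pullbacks
$Y_{p+q}=Y_p\times_{Y_0}Y_q$ are homotopy pullbacks. A map $q$ of simplicial sets
is a \emph{cover} if it is surjective on $\pi_0$ and all the fiber products
$\Cn(q)_k$ are homotopy fiber products.
\end{defn}

A groupoid $Y$ extends to a contravariant functor on non-empty finite sets, with
$Y(S\cup S')=Y(S)\times_{Y(S\cap S')}Y(S')$ whenever $S\cap S'\neq\emptyset$. If
$Y$ is exact, all of these are homotopy pullbacks, by symmetry and pasting. If
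$Y_0$ is a $0$-type, exactness says precisely that the \emph{induced Segal maps}
$$
Y_k\longrightarrow Y_1\times_{\pi_0Y_0}\dots\times_{\pi_0Y_0}Y_1\qquad(k\geq2)
$$
are weak equivalences.

\begin{lemma}\label{lcover}
\textup{(a)} If $q\colon A\to Z$ is a cover, then $\Cn(q)$ is exact and
$d\Cn(q)\to Z$ is a weak equivalence.

\textup{(b)} Covers are preserved by pullback along fibrations, by precomposition
with surjective fibrations, and by $\cS|-|$.
\end{lemma}

\begin{proof}
(a) Factor $q$ as a weak equivalence followed by a fibration $q'$. Then
$\Cn(q)\to\Cn(q')$ is a levelwise weak equivalence, so $\Cn(q)$ is exact. Since
$q'$ is a fibration which is onto on $\pi_0$, it is surjective. Thus in internal
degree $l$ the groupoid $\Cn(q')$ is an equivalence relation with quotient $Z_l$,
and (F1) applies.

(b) In the first two cases, each level of the new \v{C}ech nerve is the pullback of
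the old one along a fibration, hence a homotopy pullback. In the third case, use
that $\cS|-|$ preserves finite limits and is weakly equivalent to the identity.
\end{proof}

\begin{lemma}\label{ltorsor}
For a groupoid $Y$ in $\sSet$, let $PY:=d(l\mapsto Y([0]*[l]))$, and let
$\pi\colon PY\to dY$ be restriction to $[l]$. There is a natural levelwise weak
equivalence $e\colon\Cn(\pi)\to Y$. If $Y$ is exact, then $\pi$ is a cover.
\end{lemma}

\begin{proof}
We have $\Cn(\pi)_k=d(l\mapsto Y([k]*[l]))$, and $e$ is restriction to $[k]$. In
each internal degree, $l\mapsto Y([k]*[l])$ is an equivalence relation with
quotient $Y_k$. So $e$ is a weak equivalence by (F1).

The map $\pi$ is onto on vertices. If $Y$ is exact, then (F2) applies to
$$
Y([0]*[\bullet])\to Y_\bullet\qquad\text{and}\qquad
Y([k]*[\bullet])\to Y([k-1]*[\bullet])~.
$$
It identifies the homotopy fibers of $\pi$ and of $\Cn(\pi)_k\to\Cn(\pi)_{k-1}$
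with those of $Y_1\to Y_0$ and $Y_{k+1}\to Y_k$, respectively. These agree by
exactness. Hence $\Cn(\pi)_k=\Cn(\pi)_{k-1}\times_{dY}PY$ is a homotopy pullback.
\end{proof}

\begin{lemma}\label{lloop}
Let $j\geq1$, and let $X\to Y$ be a map of exact groupoids in $\sSet$. Suppose that
$X_0\to Y_0$ is a weak equivalence of $0$-types, and that $X_1\to Y_1$ is a
$(j-1)$-equivalence to a $(j-1)$-type. Then $dX\to dY$ is a $j$-equivalence to a
$j$-type.
\end{lemma}

\begin{proof}
The set $\pi_0dY$ is the coequalizer of $\pi_0Y_1\rightrightarrows\pi_0Y_0$. By
Lemma \ref{ltorsor}, for $a\in\pi_0Y_0$ the summand of $Y_1$ over $(a,a)$ is
naturally equivalent to the loop space of $dY$ at $a$. The same holds for $X$, and
the claim follows.
\end{proof}

\supsect{\ref{cex}.B}{Weak globularity}

\begin{defn}\label{dhd}
Let $\Ghd{0}$ and $\Ghp{0}$ be the category of sets. For $n\geq1$, an $n$-fold
groupoid $G$ lies in:
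\begin{itemize}
\item[(a)] $\Ghd{n}$, if it is isomorphic to the \v{C}ech nerve, in the first
direction, of a map in $\Ghd{n-1}$ which has a section \cite[\S 3.A]{BP1};
\item[(b)] $\Ghp{n}$, if it is an equivalence relation in the last direction and
$\Pi_0G\in\Ghp{n-1}$ \cite[\S 1]{BP2}.
\end{itemize}
In either case $G$ is called \emph{homotopically discrete}, and $dG$ is a $0$-type,
by (F1) and induction.
\end{defn}

\begin{defn}[\protect{\cite[\S 3.B]{BP1}}]\label{dwg}
For $n\leq1$ let $\Gwg{n}:=\Gpd^n$. For $n\geq2$, an $n$-fold groupoid $G$ lies in
$\Gwg{n}$ if:
\begin{itemize}
\item[(i)] $G_0\in\Ghd{n-1}$;
\item[(ii)] $G_k\in\Gwg{n-1}$ for $k\geq1$;
\item[(iii)] $\Pi_0G\in\Gwg{n-1}$;
\item[(iv)] the induced Segal maps of $k\mapsto dG_k$ are weak equivalences.
\end{itemize}
The category $\Gwp{n}$ is defined in the same way, using $\Ghp{n-1}$ in (i).
\end{defn}

\begin{defn}
Every set is an exact $0$-fold groupoid. For $n\geq1$, an $n$-fold groupoid $G$ is
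\emph{exact} if each $G_k$ is exact and the groupoid $k\mapsto dG_k$ in $\sSet$ is
exact. These form the full subcategory $\Gex{n}$ of $\Gpd^n$.
\end{defn}

\begin{lemma}\label{lwgex}
The category $\Gex{n}$ is closed under retracts and contains $\Gwg{n}$ and
$\Gwp{n}$. All three are closed under finite products.
\end{lemma}

\begin{proof}
Homotopy pullback squares are closed under retracts. Let $G$ be weakly globular in
either sense, with $n\geq2$; the case $n\leq1$ is trivial. By induction $G_k$ is
exact for $k\geq1$, and so is the retract $G_0$ of $G_1$. Since $dG_0$ is a
$0$-type, (iv) says that $k\mapsto dG_k$ is exact. Finally, each of the defining
conditions is preserved by finite products.
\end{proof}

\section{The relative fundamental $n$-fold groupoid}\label{crel}

We now associate a weakly globular $n$-fold groupoid to a Kan complex $Z$ with a
map to $\beta G$. It has the $n$-type of $Z$, and it maps strictly both to $G$ and
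to the fundamental $n$-fold groupoid of $Z$.

\supsect{\ref{crel}.A}{The construction}

\begin{defn}\label{dpair}
An \emph{$n$-pair} $\bx=(G,Z,\phi)$ consists of an $n$-fold groupoid $G$, a
simplicial set $Z$, and a map $\phi\colon Z\to\beta G$. A map of $n$-pairs consists
of maps of the $G$'s and the $Z$'s compatible with $\phi$. Finite limits of
$n$-pairs are formed componentwise. We call $\bx$ \emph{admissible} if $G$ is exact
and $Z$ is a Kan complex.

Let $n\geq1$. Applying $\cS|-|$ to the maps of Lemma \ref{ltorsor} for
$Y=(k\mapsto dG_k)$, we obtain
$$
\pi\colon P\to\beta G\qquad\text{and}\qquad e\colon\Cn(\pi)_k\to\beta G_k~.
$$
Let $\tZ:=Z\times_{\beta G}(\beta G)^{\Delta^1}$ be the mapping path space of
$\phi$, with evaluation $\tphi\colon\tZ\to\beta G$ at the free end. Put
$$
U:=\tZ\times_{\beta G}P~,\qquad q\colon\Dec U\to U\to\tZ~,\qquad Z_k:=\Cn(q)_k~.
$$
(In this section, subscripts on $Z$ always have this meaning.) The map
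$\Dec U\to U\to P$ induces $Z_k\to\Cn(\pi)_k$, whose composite with $e$ we call
$\phi_k$. This defines $(n-1)$-pairs
$$
\bx_k:=(G_k,Z_k,\phi_k)~,
$$
which form a groupoid $\bx_\bullet$ in the category of $(n-1)$-pairs. Let $O(\bx)$
be the set of vertices of $U$, so that there is a natural weak equivalence
$Z_0\to O(\bx)$.
\end{defn}

Every step of this construction preserves finite limits. Hence so do the functors
$\bx\mapsto\bx_k$ and $O$.

\begin{lemma}\label{lstep}
If $\bx$ is admissible, then $q$ is a cover and each $\bx_k$ is admissible.
Moreover, the horizontal maps in the following natural commutative diagram are weak
equivalences:
$$
\xymatrix@R=16pt{
Z\ar[r]\ar[d]_{\phi} & \tZ\ar[d]_{\tphi} & dZ_\bullet\ar[l]\ar@{=}[r]\ar[d] &
dZ_\bullet\ar[d]^{d\phi_\bullet}\\
\beta G\ar@{=}[r] & \beta G & d\Cn(\pi)\ar[l]\ar[r]^{de} & d(\beta G_\bullet)
}
$$
\end{lemma}

\begin{proof}
By Lemmas \ref{ltorsor} and \ref{lcover}(b), $\pi$ is a cover. Since $\tphi$ is a
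fibration, $U$ is a Kan complex and $U\to\tZ$ is a cover. Since $\Dec U\to U$ is a
surjective fibration, $q$ is a cover. The maps
$Z_k\to\tZ\times_{\beta G}\Cn(\pi)_k\to\Cn(\pi)_k$ are fibrations and $\Cn(\pi)_k$
is a singular set, so $Z_k$ is a Kan complex. The last claim follows from Lemmas
\ref{lcover}(a) and \ref{ltorsor} and (F1).
\end{proof}

\begin{defn}
For $0\leq j\leq n$ and $\bk=(k_1,\dotsc,k_j)\in\NN^j$, iterating Definition
\ref{dpair} yields an $(n-j)$-pair $\bx_\bk=(G_\bk,Z_\bk,\phi_\bk)$. Put
$$
L^j\bx:=(\bk\mapsto Z_\bk)~,\qquad E^j\bx:=(\bk\mapsto\pi_0Z_\bk)~.
$$
Since the construction preserves finite limits, $L^j\bx$ is a $j$-fold groupoid in
$\sSet$. For $j\geq1$ we have $(E^j\bx)_k=E^{j-1}\bx_k$. The projections
$\tZ_\bk\to Z_\bk$ give augmentations $dL^j\bx\to dL^{j-1}\bx\to\dots\to Z$.

For $j=n$, each $\beta G_\bk=G_\bk$ is a set, so the $\phi_\bk$ induce a natural map
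$$
\varepsilon\colon E^n\bx\to G~.
$$
We call $E^n\bx$ the \emph{relative fundamental $n$-fold groupoid} of $\bx$.
\end{defn}

\begin{lemma}\label{llevel}
Let $\bx$ be admissible and $1\leq j\leq n$.
\begin{itemize}
\item[(a)] $Z_\bk$ is a $0$-type if $Z$ is a $0$-type or some $k_i$ is $0$.
\item[(b)] $L^j\bx$ is exact in each direction, and $E^j\bx$ is a $j$-fold groupoid.
\item[(c)] For $\bk\in\NN^{j-1}$, the groupoid $(E^j\bx)_{\bk,\bullet}$ has object
set $O(\bx_\bk)$ and is equivalent to the fundamental groupoid of $Z_\bk$. In
particular, $\Pi_0E^j\bx=E^{j-1}\bx$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma \ref{lstep}, $Z_{\bk,l}$ is the homotopy fiber product of $l+1$ copies of
$Z_{\bk,0}\simeq O(\bx_\bk)$ over $\tZ_\bk\simeq Z_\bk$, and
$O(\bx_\bk)\to\pi_0Z_\bk$ is onto. This gives (c). It also gives (a), since
homotopy fiber products of $0$-types are $0$-types.

For (b) we use induction on $j$. Exactness in direction $j$ holds by Lemma
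\ref{lcover}(a). Let $i<j$. The diagram $\bk\mapsto\tZ_\bk$ is exact in direction
$i$ by induction. So is $\bk\mapsto Z_{\bk,0}$, being levelwise equivalent to
$\bk\mapsto O(\bx_\bk)$, which is a $(j-1)$-fold groupoid in sets. Since homotopy
limits commute, $\bk\mapsto Z_{\bk,l}$ is exact in direction $i$.

By (a), the Segal pullbacks of $L^j\bx$ are therefore homotopy pullbacks over
$0$-types, and $\pi_0$ takes these to pullbacks. So $E^j\bx$ is a $j$-fold category,
with inverses induced by those of $L^j\bx$.
\end{proof}

\begin{prop}\label{ptype}
Let $\bx$ be admissible and $0\leq j\leq n$. In the span
$$
Z\longleftarrow dL^j\bx\longrightarrow dE^j\bx~,
$$
the left map is a weak equivalence and the right map is a $j$-equivalence to a
$j$-type. If $j\geq1$, the groupoid $k\mapsto d(E^j\bx)_k$ is exact, with a $0$-type
of objects.
\end{prop}

\begin{proof}
The left map is a weak equivalence by Lemma \ref{lcover}(a) and (F1). For the rest
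we use induction on $j$, the case $j=0$ being clear.

Put $X_k:=dL^{j-1}\bx_k$ and $Y_k:=dE^{j-1}\bx_k$. The map $X\to Z_\bullet$ is a
levelwise weak equivalence, so $X$ is exact and $X_0$ is a $0$-type. By induction,
each $X_k\to Y_k$ is a $(j-1)$-equivalence to a $(j-1)$-type. In particular,
$X_0\to Y_0$ is a weak equivalence.

Fiber products over a set are disjoint unions of products, so they preserve
$(j-1)$-equivalences and $(j-1)$-types. Comparing with $X$, we see that the induced
Segal maps of $Y$ are $(j-1)$-equivalences of $(j-1)$-types, hence weak
equivalences. Thus $Y$ is exact, and Lemma \ref{lloop} completes the induction.
\end{proof}

Recall from \cite[\S 2]{BP1} that $(\Or{n}Z)_\bk:=Z([k_1]*\dots*[k_n])$, that
$\Q{n}Z$ is the reflection of $\Or{n}Z$ in $\Gpd^n$, and that $\hQ T:=\Q{n}\cS T$.
Write $(\ast,Z)$ for the pair whose first component is the terminal $n$-fold
groupoid.

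\begin{prop}[\protect{cf.\ \cite[\S 4.B]{BP1}}]\label{pabs}
For a Kan complex $Z$ there is a natural isomorphism $\Q{n}Z\cong E^n(\ast,Z)$.
\end{prop}

\begin{proof}
For the pair $(\ast,Z)$ we have $U=\tZ=Z$ and $Z_k=\Cn(\Dec Z\to Z)_k$. For $n=1$
both sides are the fundamental groupoid of $Z$.

Let $n\geq2$, and fix $k_2,\dotsc,k_n$, with ordinal sum $[l]$. The simplicial set
$k\mapsto Z([k]*[l])$ is an iterated d\'ecalage, so it is a $0$-type with set of
components $Z([l])$. Its fundamental groupoid is therefore the \v{C}ech nerve of
$Z([0]*[l])\to Z([l])$, which is $k\mapsto Z_k([l])$.

Hence, for $H\in\Gpd^n$, maps $\Or{n}Z\to H$ correspond to simplicial families of
maps $\Or{n-1}Z_k\to H_k$. By induction, these correspond to simplicial families of
maps $E^{n-1}(\ast,Z_k)\to H_k$, that is, to maps $E^n(\ast,Z)\to H$. Since
$E^n(\ast,Z)$ is an $n$-fold groupoid, it is the reflection of $\Or{n}Z$.
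\end{proof}

\supsect{\ref{crel}.B}{Weak globularity of the construction}

The sections required by Definition \ref{dhd}(a) need a separate argument.

\begin{lemma}\label{lhd}
Let $\bx=(G,Z,\phi)$ be admissible, with $Z$ a $0$-type, and let $0\leq j\leq n$.
Then $E^j\bx\in\Ghp{j}$. If $G\in\Ghd{n}$, then also $E^j\bx\in\Ghd{j}$.
\end{lemma}

\begin{proof}
The first claim follows from Lemma \ref{llevel}(a) and (c). We prove the second by
induction on $j$, the case $j=0$ being trivial.

Write $G=\Cn(f)$, where $f\colon A\to A'$ is a map in $\Ghd{n-1}$ with a section
$s$. Then $A=G_0$ is exact, and so is its retract $A'$. The augmentation of
$\Cn(f)$ gives $\alpha\colon\beta G\to\beta A'$, and $\by:=(A',\tZ,\alpha\tphi)$ is
an admissible $(n-1)$-pair.

For $Y=(k\mapsto dG_k)$, an $l$-simplex of $PY$ is a tuple $(a,a_0,\dotsc,a_l)$ of
$l$-simplices of $dA$ with the same image in $dA'$. The maps $e$ and $\pi$ send it
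to $a$ and to $(a_0,\dotsc,a_l)$, respectively. Thus $\beta(f)e=\alpha\pi$, so
$(f,q)\colon\bx_0\to\by$ is a map of pairs. Its \v{C}ech nerve is $\bx_\bullet$.

We claim that $(f,q)$ has a section. The formula
$$
(a_0,\dotsc,a_l)\mapsto(sf(a_0),a_0,\dotsc,a_l)
$$
defines a section $t$ of $\pi$ with $et=\beta(s)\alpha$, and hence a section of
$U\to\tZ$. The Kan complex $U$ is a $0$-type, being a homotopy pullback of the
$0$-types $\tZ$, $\beta G$ and $P\simeq\beta A$. Choose a vertex in each component
of $U$. The corresponding summand of $\Dec U$ maps to that component by a trivial
fibration, so $\Dec U\to U$ has a section. The composite $\sigma\colon\tZ\to Z_0$ of
these two sections satisfies $q\sigma=\Id$ and $\phi_0\sigma=\beta(s)\alpha\tphi$.
So $(s,\sigma)$ is the required section.

Applying $E^{j-1}$, we obtain a map $F\colon E^{j-1}\bx_0\to E^{j-1}\by$ with a
section $S$. It lies in $\Ghd{j-1}$, by induction. It remains to show that the
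natural map $E^j\bx\to\Cn(F)$ is an isomorphism of groupoids in the first direction.

This map is the identity on objects. The map of pairs
$$
(\Id,\,(s,\sigma)(f,q))\colon\bx_0\to\bx_0\times_\by\bx_0=\bx_1
$$
provides an arrow from each object $w$ to $SFw$. So any two objects with the same
image under $F$ are joined by an arrow.

Finally, we must show that an arrow is determined by its endpoints. For $j=1$ this
follows from Lemma \ref{llevel}(c). For $j\geq2$, note that
$\bx_1\to\bx_0\times\bx_0$ is a monomorphism. By preservation of finite limits,
$O(\bx_{1,\bk})\to O(\bx_{0,\bk})^2$ is injective for all $\bk\in\NN^{j-2}$. This
proves the claim in degree $0$ in the last direction. The other degrees follow,
because $E^j\bx$ is an equivalence relation in that direction.
\end{proof}

\begin{prop}\label{pwg}
Let $\bx=(G,Z,\phi)$ be admissible and $0\leq j\leq n$. Then $E^j\bx\in\Gwp{j}$.
If $G\in\Gwg{n}$, then also $E^j\bx\in\Gwg{j}$.
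\end{prop}

\begin{proof}
We use induction on $j$, and may assume $j\geq2$. Condition (i) of Definition
\ref{dwg} is Lemma \ref{lhd}, applied to $\bx_0$. Conditions (ii) and (iii) are the
induction hypothesis for $E^{j-1}\bx_k$ and for $\Pi_0E^j\bx=E^{j-1}\bx$. Condition
(iv) is contained in Proposition \ref{ptype}.
\end{proof}

\supsect{\ref{crel}.C}{Modelling $n$-types}

\begin{thm}\label{tmain}
Let $n\geq1$, and let $\cC$ be $\Gwg{n}$, $\Gwp{n}$, or $\Gex{n}$. Then $B$ and
$\hQ$ restrict to functors $\cC\rightleftarrows\PT$ which preserve weak
equivalences. For $G\in\cC$ and $T\in\PT$, put
$$
EG:=E^n(G,\beta G,\Id)\qquad\text{and}\qquad MT:=|dL^n(\ast,\cS T)|~.
$$
There are natural weak equivalences
$$
G\xleftarrow{\ \varepsilon\ }EG\xrightarrow{\ \lambda\ }\hQ BG\quad\text{in }\cC~,
\qquad T\longleftarrow MT\longrightarrow B\hQ T\quad\text{in }\PT~.
$$
All four functors preserve finite products. In particular, $B$ and $\hQ$ are inverse
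equivalences of homotopy theories.
\end{thm}

\begin{proof}
By Lemma \ref{lwgex} and Propositions \ref{pabs} and \ref{pwg}, both $EG$ and
$\hQ T$ lie in $\cC$. The second span comes from Proposition \ref{ptype}. It
consists of weak equivalences because $T$ is an $n$-type, and it shows that $\hQ$
preserves weak equivalences.

Let $\bx:=(G,\beta G,\Id)$, and consider the maps
$$
\phi^j\colon dL^j\bx\to d(\bk\mapsto\beta G_\bk)\qquad(\bk\in\NN^j,\ 0\leq j\leq n)
$$
induced by the $\phi_\bk$. Apply Lemma \ref{lstep} to each $\bx_\bk$ and use (F1).
This shows that $\phi^{j+1}$ is a weak equivalence if $\phi^j$ is. Since
$\phi^0=\Id$, the composite
$$
\phi^n\colon dL^n\bx\longrightarrow dEG\xrightarrow{\ d\varepsilon\ }dG
$$
is a weak equivalence. Its middle term is an $n$-type, by Proposition \ref{ptype},
so $dG$ is an $n$-type too. The first map is then an $n$-equivalence of $n$-types,
and so $\varepsilon$ is a weak equivalence.

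Let $\lambda$ be induced by the map of pairs $\bx\to(\ast,\beta G)$. This is the
identity on the second component, which is an $n$-type. So $\lambda$ is a weak
equivalence, by the naturality of Proposition \ref{ptype}.

The functors $d$, $|-|$, $\cS$, $L^n$ and $\pi_0$ all preserve finite products.
Finally, natural weak equivalences become natural equivalences after localization,
which gives the last statement.
\end{proof}

\section{Model structures on $n$-fold groupoids}\label{cmod}

In this section $n\geq2$. The category $\Gpd^n$ is locally presentable and cartesian
closed. It is reflective in $n$-fold simplicial sets, and closed there under disjoint
unions and filtered colimits. Other colimits are not computed levelwise, and our main
task is to control certain pushouts.

\supsect{\ref{cmod}.A}{Expansions}

\begin{notation}
Let $\partial_rG$ be the $(n-1)$-fold groupoid of objects of $G$ in direction $r$,
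that is, of cells with $k_r=0$. The \emph{$(r,a)$-face} of a cell of degree $\bk$ is
its restriction to the vertex $a\in[k_r]$. The family of all these faces is the
\emph{frame} of the cell. We call $G$ \emph{thin} if its cells are determined by
their frames.

Let $I_r$ be the codiscrete groupoid on $\{0,1\}$, placed in direction $r$ and
constant in the other directions. An \emph{elementary homotopy} is a map
$H\times I_r\to H'$.
\end{notation}

\begin{defn}
An inclusion $H\subset H'$ in $\Gpd^n$ is an \emph{$r$-expansion} if, viewing both
as groupoids in direction $r$:
\begin{itemize}
\item[(i)] $\partial_rH'=\partial_rH\sqcup S$ for some $(n-1)$-fold groupoid $S$;
\item[(ii)] $H$ is the full subgroupoid on $\partial_rH$;
\item[(iii)] there is a map of $(n-1)$-fold groupoids $h$ which assigns to each
$w\in S$ an arrow of $H'$ from $w$ to some $\rho(w)\in\partial_rH$.
\end{itemize}
We call $(S,\rho)$ the \emph{data} of the expansion.
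\end{defn}

\begin{lemma}\label{lexp}
Let $H\subset H'$ be an $r$-expansion with data $(S,\rho)$.
\begin{itemize}
\item[(a)] There is a retraction $H'\to H$ which is elementarily homotopic to
$\Id_{H'}$. In particular, $H\subset H'$ is a weak equivalence. If $H$ is thin, so
is $H'$.
\item[(b)] Its cobase change along $u\colon H\to J$ is the $r$-expansion of $J$ with
data $(S,u\rho)$. Conversely, a commutative square between two $r$-expansions which
restricts to an isomorphism between the summands $S$ is a pushout.
\end{itemize}
\end{lemma}

\begin{proof}
Any map $\rho\colon S\to\partial_rH$ defines an $r$-expansion $H[S]$. Its cells are
the tuples $(g;w_0,\dotsc,w_{k_r})$, where $g$ is a cell of $H$ and
$w_a\in\partial_rH\sqcup S$ is sent by $(\Id,\rho)$ to the $(r,a)$-face of $g$.
Conjugation by $h$ identifies $H'$ with $H[S]$.

The retraction forgets the $w_a$, and $h$ is the homotopy. The frame of
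$(g;w_0,\dotsc,w_{k_r})$ determines the $w_a$ and the frame of $g$. This proves (a).

Again by conjugation, a map $H'\to J'$ amounts to a map $v\colon H\to J'$ together
with a map from $S$ to the arrows of $J'$ in direction $r$, with target $v\rho$.
This universal property gives the first part of (b). For the converse, use the image
of $h$ to define the data of the second expansion.
\end{proof}

\begin{defn}
A \emph{bundle} over $D\in\Gpd^n$ is a map $T\to D$, equipped with a section, which
is an isomorphism on each $\partial_r$. Maps of bundles preserve the projection and
the section. An $n$-fold groupoid $\Omega$ is \emph{reduced} if each
$\partial_r\Omega$ is a point. In this case $D\times\Omega$ is a bundle over $D$.
The fiber of a bundle over an object of $D$ is reduced.
\end{defn}

\begin{lemma}\label{lbundle}
If $D\subset D'$ is a finite composite of expansions and $T$ is a bundle over $D'$,
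then the section exhibits $T$ as the pushout $T|_D\sqcup_DD'$.
\end{lemma}

\begin{proof}
We may assume that $D\subset D'$ is a single $r$-expansion. Then $T|_D\subset T$ is
an $r$-expansion with the same $S$, its arrows $h$ being the images of those of $D'$
under the section. Apply Lemma \ref{lexp}(b).
\end{proof}

\supsect{\ref{cmod}.B}{The $n$-fold groupoid of a poset}

\begin{defn}
For a poset $V$, let $\cD V$ be the $n$-fold groupoid whose cells of degree $\bk$
are the arrays $(x_i^a)$ in $V$, for $1\leq i\leq n$ and $0\leq a\leq k_i$, such that
$$
x_i^a\leq x_{i+1}^b\qquad\text{for all }i<n\text{ and all }a,b~.
$$
Fix the entries $z=(x_i^a)_{i\neq r}$. We say that $t\in V$ \emph{completes} $z$ if
taking $x_r^0=t$ gives a cell. In direction $r$, the cells extending $z$ form the
codiscrete groupoid on the set of such $t$.

An inclusion $A\subset W$ of a full subposet of a finite poset is
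\emph{dismantlable} if it is a finite composite of inclusions each having a monotone
retraction $\rho$ with $\rho\leq\Id$ or $\rho\geq\Id$.
\end{defn}

\begin{lemma}\label{lsummand}
If $A\subset W$ is dismantlable, then $\cD A\subset\cD W$ is a finite composite of
expansions. Moreover, let $u\colon\cD W\to G'$ be the cobase change of any map
$\cD A\to G$, and let $\partial_r^+\subset\partial_r\cD W$ be the summand defined by
$x_r^0\notin A$. Then $u$ maps $\partial_r^+$ isomorphically onto a summand of
$\partial_rG'$, and $u^{-1}u(\partial_r^+)=\partial_r^+$.
\end{lemma}

\begin{proof}
Consider one step $W'\subset W''$, with $\rho\leq\Id$. Starting from $\cD W'$, allow
the entries $x_r^a$ to range over $W''$, successively for $r=n,n-1,\dotsc,1$. Each of
these inclusions is an $r$-expansion. Its summand $S$ is defined by
$x_r^0\notin W'$, and $h$ is the arrow from $x_r^0$ to $\rho(x_r^0)$. This arrow
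exists because
$$
x_{r-1}^a=\rho(x_{r-1}^a)\leq\rho(x_r^0)\leq x_r^0\leq x_{r+1}^b~.
$$
If $\rho\geq\Id$, take the directions in the opposite order.

We prove the second claim for each intermediate stage and its pushout, by induction.
It is vacuous for $\cD A$. Under an $r$-expansion, $\partial_r^+$ and $\partial_r$
of the pushout both acquire the same new summand $S$, by Lemma \ref{lexp}(b).

Under an $s$-expansion with $s\neq r$, the functor $\partial_r$ takes $H[S]$ to
$(\partial_rH)[\partial_rS]$, and this construction commutes with disjoint unions.
Here $\partial_rS$ splits according to whether $x_r^0$ lies in $A$, and the attaching
map does not change $x_r^0$. Thus $\partial_r^+$ and its image are expanded by the
same data, and the rest of $\partial_rS$ is attached to the complements.
\end{proof}

Let $\sd V$ be the poset of non-empty chains in $V$. For a subcomplex
$K\subset\Delta^l$, let $\sd K$ be its poset of faces, and put
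$\sd^3K:=\sd\sd(\sd K)$. The \emph{distance} in a poset is the distance in its
comparability graph. Part (a) below is a form of a standard fact about strong
collapses \cite{BaM}.

\begin{lemma}\label{lcollar}
\textup{(a)} The functor $\sd$ preserves dismantlable inclusions.

\textup{(b)} For a vertex $v$ of $\Delta^l$, the inclusion
$\sd^3\{v\}\subset\sd^3\Delta^l$ is dismantlable.

\textup{(c)} For a subcomplex $K\subset\Delta^l$ there is a full subposet
$W\subset\sd^3\Delta^l$ which contains all elements at distance at most $2$ from
$\sd^3K$, and for which $\sd^3K\subset W$ is dismantlable.
\end{lemma}

\begin{proof}
(a) By duality it suffices to treat a retraction $\rho\leq\Id$ of $W$ onto $A$. Let
$x$ be minimal in $W\setminus A$, and put $y:=\rho(x)$. If $z<x$, then
$z=\rho(z)\leq y$. So every element comparable with $x$ is comparable with $y$.

Adjoining $y$ to each chain which contains $x$ is therefore a retraction $\geq\Id$
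of $\sd W$ onto a subposet. Deleting $x$ is a retraction $\leq\Id$ of this subposet
onto $\sd(W\setminus\{x\})$. Now repeat with $W\setminus\{x\}$.

(b) Retract $\sd\Delta^l$ first by $\sigma\mapsto\sigma\cup\{v\}$, and then by the
constant map to $\{v\}$. Apply (a) twice.

(c) Let $W_1\subset\sd^2\Delta^l$ consist of the chains which meet $\sd K$.
Intersection with $\sd K$ is a retraction $\leq\Id$ of $W_1$ onto $\sd^2K$, and $W_1$
contains every element comparable with an element of $\sd^2K$. Put $W:=\sd W_1$.
Then $\sd^3K\subset W$ is dismantlable, by (a).

If $\sigma$ is at distance at most $2$ from $\sd^3K$, then it is contained in a chain
which has a member in $\sd^2K$. So all members of $\sigma$ lie in $W_1$.
\end{proof}

\begin{defn}
Let $c\colon\sSet\rightleftarrows\Gpd^n\colon R$ be the adjunction determined by
$$
c\Delta^l:=\cD(\sd^3\Delta^l)~,\qquad (RG)_l:=\Hom(c\Delta^l,G)~.
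$$
\end{defn}

By Lemmas \ref{lsummand} and \ref{lcollar}(b), the inclusion of any vertex
$\ast=c\Delta^0\to c\Delta^l$ is a finite composite of expansions.

\begin{lemma}\label{lcK}
For a subcomplex $K\subset\Delta^l$ we have $cK=\cD(\sd^3K)$. Moreover, a map of
bundles over $cK$ is an isomorphism if it is one over $c\sigma$ for each face
$\sigma$ of $K$.
\end{lemma}

\begin{proof}
Each $x\in\sd^3K$ lies in $\sd^3\sigma$ for a smallest face $\sigma=\supp x$, and
$\supp$ is monotone. So the levelwise colimit of the $c\sigma$ is their union
$F\subset\cD(\sd^3K)$, and $cK$ is the reflection of $F$.

Fix the entries $z$ of some cell in the first $n-1$ directions. The elements which
complete $z$ are the upper bounds of the chains $x_{n-1}^a$. There is a least one,
their union $w$. The cell $(z;t_0,\dotsc,t_k)$ lies in $F$ exactly when the faces
$\supp t_a$ lie in a common face of $K$, and then $(z;w,t_0,\dotsc,t_k)$ also lies
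in $F$.

So the part of $F$ extending $z$ is a cone on the vertex $w$, and its vertices are
all the completions of $z$. Its fundamental groupoid is thus codiscrete. Therefore
$\cD(\sd^3K)$ is obtained from $F$ by taking fundamental groupoids in the last
direction. Being an $n$-fold groupoid, it is the reflection of $F$.

For the second claim, conjugate by the images under the section of the arrows
$(z;t_a,w)$. This identifies the fiber of any bundle over $(z;t_0,\dotsc,t_k)$ with
its fiber over $(z;w,\dotsc,w)$, naturally in the bundle. The latter cell lies in
$c(\supp w)$.
\end{proof}

The next proof is a bisimplicial argument of the kind used in \cite{LTW}.

\begin{lemma}\label{lR}
There is a natural zig-zag of weak equivalences between $RG$ and $dG$.
\end{lemma}

\begin{proof}
Let $J^q$ be the $n$-fold groupoid whose cells of degree $\bk$ are the $n$-tuples of
arbitrary functions $[k_i]\to[q]$. Then $\Hom(J^\bullet,G)=dG$, and $J^q$ is obtained
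from a point by $n$ expansions.

Let $X^\bullet$ be $c\Delta^\bullet$ or $J^\bullet$, so that $X^0=\ast$, and put
$\Phi(H):=\Hom(X^\bullet\times H,G)$. The two vertices of $\Hom(X^\bullet,I_r)$ are
joined by an edge. This is clear for $J^\bullet$. For $c\Delta^\bullet$, take any
function $\sd^3\Delta^1\to\{0,1\}$ with values $0$ and $1$ at the two ends, and
apply it to the entries $x_r^a$.

The natural map $\Phi(H\times I_r)\times\Hom(X^\bullet,I_r)\to\Phi(H)$ now shows that
$\Phi$ takes elementary homotopies to simplicial homotopies. By Lemma \ref{lexp}(a),
$\Phi(\ast)\to\Phi(H)$ is a weak equivalence for $H=c\Delta^p$ and for $H=J^q$. By
(F1), both $RG$ and $dG$ therefore map by weak equivalences to the diagonal of
$(p,q)\mapsto\Hom(c\Delta^p\times J^q,G)$.
\end{proof}

\supsect{\ref{cmod}.C}{Attaching cells}

Attaching a cell to $G$ need not produce a homotopy pushout, because cells of $G$
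with constant frame can be transported along the new arrows. Bundles keep track of
this.

\begin{lemma}\label{ltriv}
Let $K\subset\Delta^l$ be a simply connected subcomplex, with a vertex $v$. Every
bundle $T$ over $cK$, with fiber $\Omega$ at $v$, is isomorphic to $cK\times\Omega$
and is the pushout $\Omega\sqcup_\ast cK$.
\end{lemma}

\begin{proof}
Given $u\colon cK\to J$ and a face $\sigma$ of $K$, let $X(\sigma)$ be the set of
extensions of $u|_{c\sigma}$ to $c\sigma\times\Omega$. By Lemma \ref{lbundle},
restriction from $X(\sigma)$ to any vertex of $\sigma$ is bijective. So $X$ is a
locally constant presheaf on the poset of faces, and its limit is $X(v)$ because $K$
is simply connected. Since $-\times\Omega$ preserves colimits, this limit is the set
of extensions of $u$ to $cK\times\Omega$. Hence
$cK\times\Omega=\Omega\sqcup_\ast cK$.

We therefore have a map of bundles $cK\times\Omega\to T$ which is an isomorphism at
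$v$. By Lemma \ref{lbundle}, a map of bundles over $c\sigma$ is an isomorphism as
soon as it is one at some vertex. Since $K$ is connected, our map is an isomorphism
over every face, and Lemma \ref{lcK} applies.
\end{proof}

\begin{prop}\label{ppush}
Let $K\subset\Delta^l$ be a subcomplex. Put $A:=\sd^3K$ and $V:=\sd^3\Delta^l$, and
choose $W$ as in Lemma \textup{\ref{lcollar}(c)}. Given a map $cK\to G$, let
$$
G':=G\sqcup_{\cD A}\cD W\qquad\text{and}\qquad G'':=G\sqcup_{cK}c\Delta^l~.
$$
Assume that $G$ is thin or that $K$ is simply connected. Then $G\to G'$ is a weak
equivalence, and for some reduced $\Omega$ there is a \emph{levelwise} pushout square
$$
\xymatrix@R=16pt{
\cD W\times\Omega\ar[r]^-{\mu}\ar@{^{(}->}[d] & G'\ar[d]\\
\cD V\times\Omega\ar[r] & G''
}
$$
If $G$ is thin, we may take $\Omega=\ast$ and $\mu$ the canonical map, and $G''$ is
thin.
\end{prop}

\begin{proof}
By Lemmas \ref{lsummand} and \ref{lexp}, $G\to G'$ is a weak equivalence, and $G'$ is
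thin if $G$ is. Let $u\colon\cD W\to G'$ be the canonical map.

\smallskip\noindent\textbf{Step I: the square.}
Let $T\subset\cD W\times G'$ consist of the pairs $(y,g)$ for which $g$ has the same
frame as $u(y)$. This is closed under compositions and inverses, and it is a bundle
over $\cD W$ with section $y\mapsto(y,u(y))$.

If $G$ is thin, then $T=\cD W$ and we put $\Omega:=\ast$. If $K$ is simply connected,
let $\Omega$ be the fiber of $T$ at a vertex of $K$. Lemmas \ref{lbundle} and
\ref{ltriv} then give
$$
T\cong\cD W\times\Omega=\Omega\sqcup_\ast\cD W\qquad\text{and}\qquad
\cD V\times\Omega=\Omega\sqcup_\ast\cD V~.
$$
In either case, let $\mu\colon\cD W\times\Omega\cong T\to G'$ be the projection. It
extends $u$, and it has the following property:
\begin{itemize}
\item[$(\dagger)$] for each cell $y$ of $\cD W$, every cell of $G'$ with the same
frame as $u(y)$ is $\mu(y,\omega)$ for a unique $\omega$.
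\end{itemize}
Moreover, $\cD V\times\Omega=(\cD W\times\Omega)\sqcup_{\cD W}\cD V$. Since
$G''=G'\sqcup_{\cD W}\cD V$, the square in the statement is a pushout in $\Gpd^n$.
It remains to show that the levelwise pushout is already an $n$-fold groupoid.

\smallskip\noindent\textbf{Step II: reduction to components.}
Fix a direction $r$ and degrees in the other directions. We obtain ordinary groupoids
$\Gamma\leftarrow M\subset M'$ from $G'$, $\cD W\times\Omega$ and $\cD V\times\Omega$.
The objects of $M'$ are the pairs $(z,t)$, where $z=(x_i^a)_{i\neq r}$ and $t$
completes $z$. There is one component $M'_z$ for each $z$ that occurs. Call $M'_z$
\emph{mixed} if it meets $M$ but is not contained in $M$.

We claim that for a mixed component, $\mu$ maps $M\cap M'_z$ isomorphically onto a
component of $\Gamma$, and maps no other object of $M$ to that component. Granting
this, the pushout of the nerves is obtained from $\Gamma$ by replacing these
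components by the mixed $M'_z$, and adding the components of $M'$ disjoint from $M$.
It is therefore the nerve of a groupoid, as required.

\smallskip\noindent\textbf{Step III: proof of the claim.}
If $M'_z$ is mixed, then the entries of $z$ lie in $W$, and $z$ is completed by some
$t_0\notin W$. Each entry of $z$ is comparable with $t_0$. By the choice of $W$:
\begin{itemize}
\item[$(\ddagger)$] no element comparable with an entry of $z$ lies in $A$.
\end{itemize}
Since $n\geq2$, the array $z$ has at least one entry. So each object $(z,t)$ of $M$
lies in $\partial_r^+$, and by Lemma \ref{lsummand} it is the only preimage of
$u(z,t)$.

Let $g$ be an arrow of $\Gamma$ with source $u(z,t)$. For $i\neq r$, consider the
$(i,a)$-face of $g$. Its source lies in the summand $u(\partial_i^+)$ of
$\partial_iG'$, because $x_i^a\notin A$. So this face is $u(y_{i,a})$ for a unique
$y_{i,a}\in\partial_i^+$, whose source is the $(i,a)$-face of $(z,t)$. Thus $y_{i,a}$
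has the entries of the $(i,a)$-face of $z$, together with two entries $t$ and
$t_{i,a}$ in direction $r$.

The element $t_{i,a}$ is comparable with $x_i^a$, so $t_{i,a}\notin A$ by
$(\ddagger)$. Hence the target of $g$ has a face in the summand $u(\partial_r^+)$,
and so it equals $u(z',t')$ for some $(z',t')\in\partial_r^+$. Since $u$ is injective
on $\partial_r^+$, the $(i,a)$-face of $(z',t')$ is the target of $y_{i,a}$, for all
$i\neq r$ and all $a$. It follows that $z'=z$ and $t'=t_{i,a}$.

Thus $g$ has the same frame as $u(y)$, where $y$ is the arrow of $\cD W$ from $(z,t)$
to $(z,t')$. By $(\dagger)$, $g$ is the image of a unique arrow of $M$ with source
$(z,t)$. This proves the claim.

\smallskip\noindent\textbf{Step IV: thinness.}
Suppose that $G$ is thin. The cells of $G''$ not in $G'$ are the arrays with an entry
$x_r^a\notin W$. For such an array, the $(r,a)$-face and all $(i,b)$-faces with
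$i\neq r$ contain this entry, so they are not in $G'$ either. Together they determine
the array. Since $G'$ is thin, so is $G''$.
\end{proof}

\supsect{\ref{cmod}.D}{The Quillen equivalences}

\begin{prop}\label{punit}
The unit $Y\to RcY$ and the counit $cRG\to G$ are weak equivalences for all $Y$ and
$G$.
\end{prop}

\begin{proof}
For finite $Y$, we show that $cY$ is thin and that the unit is a weak equivalence, by
induction on the dimension and the number of non-degenerate simplices. Both claims
are clear for $Y=\emptyset$. Let $Y'=Y\sqcup_{\partial\Delta^l}\Delta^l$.

By Proposition \ref{ppush}, $cY'$ is thin, and $d$ takes the pushout square for $cY'$
to a homotopy pushout; here we use that $\cD A\to\cD W$ and $G\to G'$ are weak
equivalences. By Lemma \ref{lR}, $R$ also takes it to a homotopy pushout. The unit is
a weak equivalence for $Y$ and $\partial\Delta^l$ by induction, and for $\Delta^l$
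because $Rc\Delta^l\simeq dc\Delta^l$ is contractible. So it is one for $Y'$.

A general $Y$ is the filtered colimit of its finite subcomplexes. Both $c$ and $d$
preserve filtered colimits, so the claim for $Y$ follows from Lemma \ref{lR}.
Finally, $R$ takes the counit to a weak equivalence, by the triangle identity, and
$R$ reflects weak equivalences, by Lemma \ref{lR}.
\end{proof}

Let $\sSet_\infty$ be the usual model category of simplicial sets. For finite $m$,
let $\sSet_m$ be its left Bousfield localization whose weak equivalences are the
$m$-equivalences \cite[\S 1.5, Theorem 4.1.1]{H}. It is cofibrantly generated, its
fibrant objects are the Kan $m$-types, and a Kan fibration between these is a
fibration in $\sSet_m$ \cite[Proposition 3.3.16]{H}.

\begin{thm}\label{tmodel}
For $n\geq2$ and $1\leq m\leq\infty$, the category $\Gpd^n$ has a cofibrantly
generated model structure in which $f$ is a weak equivalence if $Bf$ is an
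$m$-equivalence, and a fibration if $Rf$ is a fibration in $\sSet_m$. The adjunction
$c\dashv R$ is a Quillen equivalence with $\sSet_m$.
\end{thm}

\begin{proof}
By Lemma \ref{lR}, the weak equivalences are those created by $R$. Since $d$
preserves filtered colimits, they are closed under transfinite composition.

Let $K\subset\Delta^l$ be a horn or, if $m$ is finite, a boundary $\partial\Delta^l$
with $l\geq m+2$. Then $K$ is simply connected, and $K\to\Delta^l$ is an
$m$-equivalence. By Lemma \ref{lR} and Proposition \ref{punit}, so is
$dcK\to dc\Delta^l$. In the notation of Proposition \ref{ppush}, the map
$$
d(\cD W\times\Omega)\to d(\cD V\times\Omega)
$$
is therefore a trivial cofibration in $\sSet_m$. Hence every cobase change of
$cK\to c\Delta^l$ is an $m$-equivalence.

For $m=\infty$, this is the hypothesis of Kan's transfer theorem
\cite[Theorem 11.3.2]{H}, since $\Gpd^n$ is locally presentable.

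For finite $m$ we use Quillen's path object argument \cite[\S\S 2.5--2.6]{BeM}: the
transferred structure exists if there are a fibrant replacement functor and
functorial path objects for fibrant objects. The small object argument for the maps
$cK\to c\Delta^l$ above gives a natural $m$-equivalence $G\to\widehat G$ with
$R\widehat G$ a Kan $m$-type. If $G$ is fibrant, factor its diagonal functorially as
a weak equivalence $G\to G^I$ followed by a fibration $G^I\to G\times G$, in the
structure for $m=\infty$. Then $RG^I\to RG\times RG$ is a Kan fibration between Kan
$m$-types, so $G^I$ is a path object.

In both cases $R$ creates weak equivalences and every unit map is one. So
$c\dashv R$ is a Quillen equivalence.
\end{proof}

\begin{corollary}\label{cincl}
Let $n\geq2$, and let $\cC$ be $\Gwg{n}$, $\Gwp{n}$, or $\Gex{n}$. The inclusion of
$\cC$ in $\Gpd^n$, with the model structure for $m=n$, is an equivalence of homotopy
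theories.
\end{corollary}

\begin{proof}
The functor $d\colon\Gpd^n\to\sSet_n$ is an equivalence of homotopy theories, by
Lemma \ref{lR} and Proposition \ref{punit}. Its restriction to $\cC$ is also one, by
Theorem \ref{tmain}.
\end{proof}

\section{Applications and further directions}\label{capp}

\supsect{\ref{capp}.A}{Track categories and diagrams}

An \emph{$n$-track category} is a category enriched in weakly globular $n$-fold
groupoids \cite[\S 7.B]{BP1}. As usual, an enriched functor is a weak equivalence if
it is one on all mapping objects and induces an equivalence on categories of
components.

\begin{corollary}\label{ctrack}
For $n\geq1$, and with either notion of weak globularity, $B$ and $\hQ$ induce
inverse equivalences of homotopy theories between:
\begin{itemize}
\item[(a)] small $n$-track categories and small categories enriched in $n$-types;
\item[(b)] $I$-diagrams of weakly globular $n$-fold groupoids and $I$-diagrams of
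$n$-types, with objectwise weak equivalences, for any small category $I$.
\end{itemize}
If $I$ has finite products, \textup{(b)} restricts to the product-preserving diagrams.
\end{corollary}

\begin{proof}
The functors in Theorem \ref{tmain} preserve finite products and weak equivalences,
and natural transformations between such functors are automatically monoidal. So both
spans can be applied to mapping objects, or objectwise, and they remain natural weak
equivalences.
\end{proof}

\supsect{\ref{capp}.B}{The span cannot be shortened}

\begin{example}\label{espan}
For each $n\geq2$ we construct a weakly globular $n$-fold groupoid (in both senses)
which admits no weak equivalence to or from $\Q{n}Z$, for any Kan complex $Z$.

Let $G$ be the group $\ZZ$, placed in the first direction and constant in the others.
The groupoid $(\Q{n}Z)_{\bullet,0,\dotsc,0}$ is an equivalence relation, since by
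Proposition \ref{pabs} and Lemma \ref{llevel}(c) it is obtained from a \v{C}ech nerve
by a functor preserving finite limits. So every map $G\to\Q{n}Z$ is constant.

Next, let $D_p$ be the codiscrete groupoid on $\{-p,\dotsc,p\}$, and let
$f\colon\coprod_{p\geq0}D_p\to\ZZ$ send the arrow $a\to b$ to $b-a$. This map is
surjective on nerves. Let $H$ be its \v{C}ech nerve, taken in the second direction and
constant in any further ones. Then $BH\simeq B\ZZ$. The object $H_0$ is a codiscrete
groupoid, and $H_k$ is an equivalence relation with quotient $\ZZ^k$, so $H$ is weakly
globular.

By applying $\Pi_0$ repeatedly, a map $\Q{n}Z\to H$ induces maps of groupoids
$$
(\Q{2}Z)_{\bullet,0}\to\textstyle\coprod_pD_p\qquad\text{and}\qquad\Q{1}Z\to\ZZ~,
$$
which are compatible with $f$. The edges of $Z$ ending at a vertex $z$ form one
component of $(\Q{2}Z)_{\bullet,0}$, and its image in $\Q{1}Z$ contains
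$\pi_1(Z,z)$. This component maps into a single finite groupoid $D_p$. So the image
of $\pi_1(Z,z)$ in $\ZZ$ is finite, hence trivial. Therefore every map
$\Q{n}Z\to H$ is trivial on fundamental groups.

The product $G\times H$ thus has the required property.

For $n=2$, no square of $H$ has the arrow $0\to1$ of $D_1$ as one side and the object
of $D_0$ as a corner. So $H$ does not satisfy the filling condition of \cite{CHR}. By
the characterization of that condition given there, $dH$ is not a Kan complex.
\end{example}

\supsect{\ref{capp}.C}{Further directions}

The model structures of Theorem \ref{tmodel} are defined on all of $\Gpd^n$, and we do
not claim that their fibrant objects are weakly globular. It would be of interest to
know whether, for $m=n$, the weakly globular objects can be related directly to a
class of fibrant objects, and to describe the fibrations by filling conditions.

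\end{document}
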